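\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A uniform bound, of optimal order, on the number of boundary slopes of essential surfaces with bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact orientable 3-manifold bounded by one torus. We prove that the immersed essential surfaces of genus at most $g\ge1$ in $M$ have at most $6\sqrt3\,g^2+7$ boundary slopes. Li, Qiu and Wang had obtained a quadratic bound whose coefficient depends on $M$. We also prove a quadratic lower bound for every irreducible $M$ that is not Seifert fibered.

\textbf{Subject class:} 57K30, 57K32
\end{abstract}

\section{Introduction}

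Throughout, $M$ is a compact connected orientable 3-manifold and $\partial M$ is a torus. Surfaces are compact, connected and orientable, with nonempty boundary, unless we say otherwise. A map $(F,\partial F)\to(M,\partial M)$ is \emph{essential} if it is $\pi_1$-injective and a path with ends in $\partial F$ is homotopic rel ends into $\partial M$ only when it is homotopic rel ends into $\partial F$. As in \cite{HRW}, the map \emph{realizes} a slope $s$ if every component of $\partial F$ goes to a nonzero multiple of $s$. Let $N_g(M)$ be the number of slopes realized by essential immersions of surfaces of genus at most $g$.

Embedded essential surfaces realize only finitely many slopes \cite{Ha}, but immersed ones can realize infinitely many \cite{Ba,O,Ma}. In a hyperbolic manifold they realize all slopes \cite{BC,PW,CF}. For hyperbolic $M$, Hass, Rubinstein and Wang \cite{HRW} bounded $N_g(M)$ by a quadratic function of $g$ independent of $M$; see also Agol \cite{Ag}. For general $M$ they proved finiteness, and Zhang \cite{Zh} gave a cubic bound. Li, Qiu and Wang \cite{LQW} then proved $N_g(M)\le C(M)g^2$ for $g\ge 1$, and raised the problem of removing the dependence on $M$. We remove it, and we determine the order of growth of $N_g(M)$ for every $M$.

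\begin{thm}\label{Tupper}
For every $M$ and every $g\ge1$,
$$N_g(M)\le 6\sqrt3\,g^2+7 .$$
Moreover $N_0(M)\le N_1(M)\le12$.
\end{thm}

Let $M^*$ be the prime summand of $M$ containing $\partial M$, and let $M_0$ be the JSJ piece of $M^*$ containing $\partial M$.

\begin{thm}\label{Tlower}
If $M^*$ is Seifert fibered, then $N_g(M)\le2$ for all $g$. Otherwise there is $c(M)>0$ such that
$$N_g(M)\ge c(M)g^2$$
for all sufficiently large $g$.
\end{thm}

Theorem \ref{Tupper} comes from a bound on the intersection number $\Delta$ of two slopes. The \emph{longitude} is the unique slope that vanishes in $H_1(M;\mathbb Q)$.

\begin{thm}\label{Tdist}
Suppose $M^*$ is not Seifert fibered. Let $s,s'$ be slopes other than the longitude, realized by essential surfaces of genus at most $g,g'$ respectively, where $g,g'\ge1$. Then $\Delta(s,s')\le6\sqrt3\,gg'$. If $M_0$ is Seifert fibered, then $\Delta(s,s')\le8gg'$.
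\end{thm}

\noindent{\bf Remark.}
(1). For hyperbolic $M$, Theorem \ref{Tdist} is in \cite{HRW} with the constant $10.8$. The change to $6\sqrt3<10.4$ in that case is due only to the cusp area bound of \cite{GHMTY}. The new case is that of a Seifert piece $M_0$. We know of no earlier quadratic lower bound for $N_g(M)$, even for hyperbolic $M$.

(2). The slopes $\pm4$ of the figure-eight knot bound essential punctured tori \cite{Go}. So the best universal constant in Theorem \ref{Tdist} lies between $8$ and $6\sqrt3$. We do not determine it, nor the best coefficient in Theorem \ref{Tupper}, and we do not prove that $N_g(M)/g^2$ converges.

(3). The computer-assisted results of \cite{GHMTY} and \cite{BFKKS} affect only the numerical constants. With Adams's area bound $\sqrt3$ (see \cite[Lemma 2.2]{HRW}) and Agol's count of slopes \cite{Ag} in their place, the same proof gives a larger universal quadratic bound.

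\section{Some basic facts}\label{Sfacts}

We prove the upper bounds for all essential maps, immersed or not. This lets us assume that $M=M^*$. Indeed, make an essential map transverse to the sphere splitting off $M^*$. The curves of intersection bound disks in $F$, and redefining the map on these disks gives an essential map to $M^*$ with the same boundary. Conversely, an essential immersion in $M^*$ can be moved off a ball and is then essential in $M$.

In a solid torus only the meridian is realized. So from now on $M$ is irreducible and $\partial M$ is incompressible.

By geometrization, the JSJ tori cut $M$ into hyperbolic and Seifert pieces. Fibers coming from the two sides of a JSJ torus never have the same slope, whichever Seifert fibrations are used. A Seifert piece is either the twisted $I$-bundle $K$ over the Klein bottle, or has a base orbifold $O$ with $\chi(O)<0$. In the second case, if $O$ has $\beta$ boundary circles, then
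\begin{equation}\label{Eorb}
|\chi(O)|\ge\beta/6,\qquad\text{and}\qquad |\chi(O)|\ge\max\{1/2,\ \beta-2\}\ \text{ if }\beta\ge2 .
\end{equation}
Also $|\chi(O)|\ge1/4$ unless $O$ is a disk with cone points of orders 2 and 3. In that case the piece is the trefoil exterior.

\begin{lem}[cf.\ \cite{HRW}, Lemma 2.1]\label{Linj}
A $\pi_1$-injective proper map of a surface $S$ with $\chi(S)<0$ to a 3-manifold bounded by tori is essential.
\end{lem}
\begin{proof}
Suppose a path $\alpha$ joining boundary curves $c,c'$ is homotopic into a boundary torus. Then $c$ and $\alpha c'\alpha^{-1}$ commute in $\pi_1(S)$. Since $\chi(S)<0$, it follows that $\alpha$ is homotopic into $\partial S$.
\end{proof}

A \emph{block} is an essential map of a surface other than a disk to a JSJ piece.

\begin{lem}\label{Lblock}
An essential surface in $M$ that realizes a slope is homotopic to one that the JSJ tori cut into blocks. Conversely, a surface obtained by gluing blocks across JSJ tori is $\pi_1$-injective, whether or not it is orientable.
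\end{lem}
\begin{proof}
Minimize the number of curves of intersection with the JSJ tori. Then no part is a disk or an inessential annulus, and the other parts are essential by Lemma \ref{Linj}.

For the converse, a nontrivial loop in the glued surface can be homotoped either into one block, or to a product of essential paths in blocks. In both cases its image is nontrivial, by the normal form theorem for graphs of groups.
\end{proof}

A block in a hyperbolic piece has $\chi<0$. A block in a Seifert piece with $\chi(O)<0$ is homotopic to a vertical annulus or to a \emph{horizontal} surface, which is one that covers $O$ under the projection \cite{H,RW}.

A block in $K$ is an annulus with boundary classes $c$ and $\pm\iota c$. Here $\iota$ is the involution of $H_1(\partial K)$ given by conjugation by an element of $\pi_1(K)\setminus\pi_1(\partial K)$. It has determinant $-1$, and its two invariant slopes are the fibers of the two Seifert fibrations of $K$.

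For a curve $c$ on a cusp torus, $\ell(c)$ denotes the length of its Euclidean geodesic representative.

\begin{prop}\label{Phyp}
Let $N$ be a hyperbolic piece.
\begin{enumerate}
\item Choose horocusps of $N$ with disjoint interiors. If $S$ is a block in $N$, the curves of $\partial S$ on these cusps have total length at most $6|\chi(S)|$.
\item One can choose such horocusps at all the cusps so that every closed Euclidean geodesic has length at least $1$.
\item The torus of a single maximal horocusp has area at least $2\sqrt3$, and its closed geodesics have length at least $1$.
\end{enumerate}
\end{prop}

Part (1) is due to Agol \cite[Theorem 5.1]{Ag} and Lackenby \cite{La}; the pleated surface proof in \cite{Ag} applies unchanged to several disjoint cusps. The length bounds are standard consequences of Shimizu's lemma; see \cite{Ad}. The area bound is \cite[Theorem 1.2]{GHMTY}, which allows $N$ to have several cusps.

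\medskip

Now let $N$ be an oriented Seifert space with $\chi(O)<0$ and boundary tori $T_0,\dots,T_b$. On each $T_i$ write $h$ for an oriented regular fiber and $\cdot$ for the intersection form of the boundary orientation. A \emph{frame} on $T_i$ is a class $\sigma_i\in H_1(T_i;\mathbb R)$ with $\sigma_i\cdot h=1$. A class $c$ that is not a multiple of $h$ is called \emph{nonvertical}. It can be written uniquely as
$$c=\pm\big(x(c)\,\sigma_i+y(c)\,h\big),\qquad x(c)>0 .$$
Thus $x(c)=|c\cdot h|$ and $|y(c)|=|c\cdot\sigma_i|$. The coordinates do not change when $(\sigma_i,h)$ is replaced by $(-\sigma_i,-h)$. Replacing $\sigma_i$ by $\sigma_i+th$ replaces $y$ by $y-tx$.

Let $\Gamma_i$ be a finite family of nonvertical integral classes on $T_i$, with repetition allowed. We call $\Gamma=(\Gamma_0,\dots,\Gamma_b)$ \emph{balanced of degree $d$} if
$$\sum_{c\in\Gamma_i}x(c)=d\ \text{ for every }i,\qquad\text{and}\qquad\sum_{i=0}^b\sum_{c\in\Gamma_i}y(c)=0 .$$

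For orientable $O$, the next proposition is essentially Neumann's \cite[Lemma 3.1]{Ne}, which builds on \cite{RW}. We follow his argument, since we need arbitrary $O$ and constants that do not depend on $\Gamma$.

\begin{prop}\label{Phor}
Given frames $\sigma_1,\dots,\sigma_b$, there is a frame $\sigma_0$, rational if the others are, and there are integers $q_0,r\ge1$ with the following properties.
\begin{enumerate}
\item If a horizontal surface $S$ covers $O$ with degree $d$, then $\partial S$ is balanced of degree $d$ and $\chi(S)=d\chi(O)$.
\item Let $\Gamma$ be balanced of degree $d>0$ and let $q$ be a positive multiple of $q_0$. Then there is an immersed horizontal surface whose boundary consists of $r$ curves of class $\pm qc$ for each $c\in\Gamma$. Its Euler characteristic is $rqd\,\chi(O)$.
\end{enumerate}
\end{prop}
\begin{proof}
Being balanced is unaffected if each $\sigma_i$ is replaced by $\sigma_i+t_ih$ with $\sum_{i=0}^b t_i=0$. So it suffices to find one system of rational frames that works.

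Take a cover $\Sigma\to O$, of finite degree $E$, by an orientable surface of positive genus. The induced cover of $N$ is $\hat N=\Sigma\times S^1$. Let $\hat T$ be a boundary torus of $\hat N$ covering $T_i$ with degree $e(\hat T)$. The boundary circle of $\Sigma$ in $\hat T$ projects to $\pm e(\hat T)\sigma_{\hat T}$ for a rational frame $\sigma_{\hat T}$. Put
$$\sigma_i=\frac1E\sum_{\hat T\to T_i}e(\hat T)\,\sigma_{\hat T}.$$
This is a frame, because the degrees $e(\hat T)$ over $T_i$ add up to $E$.

Consider a curve in $\hat T$, oriented so as to cover the boundary circle of $\Sigma$ positively. If its projection has coordinates $(x,y_{\hat T})$ in the frame $\sigma_{\hat T}$, then it covers that circle with degree $x/e(\hat T)$ and winds $y_{\hat T}$ times around $S^1$. Since $y$ depends affinely on the frame,
\begin{equation}\label{Eavg}
\sum_{\hat T\to T_i}e(\hat T)\,y_{\hat T}(c)=E\,y(c).
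\end{equation}

(1) Only the condition on $y$ needs proof. Pull $S$ back to $\hat N$ and orient the pullback as a cover of $\Sigma$. Its boundary has total winding number zero around $S^1$. By \eqref{Eavg}, this number is $E\sum_{c\subset\partial S}y(c)$.

(2) Let $q_0=E!$ and $r=2E$. For each $c\in\Gamma_i$ and each $\hat T$ over $T_i$, place $2e(\hat T)$ lifts of $qc$ on $\hat T$. Over each boundary circle of $\Sigma$ these curves have total degree $2qd$, and their number is even.

We use \cite[Lemma 3.2]{Ne}: an orientable surface $\Sigma$ of positive genus has a connected cover of degree $n$ with prescribed boundary degrees, provided these add up to $n$ over each boundary circle and their number has the parity of $n\chi(\Sigma)$. So there is a connected cover $\Sigma'\to\Sigma$ with the degrees of our curves.

By \eqref{Eavg}, the winding numbers of the curves add up to zero. They are therefore the boundary degrees of a map $\Sigma'\to S^1$. The resulting map $\Sigma'\to\Sigma\times S^1\to N$ is the required immersion.
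\end{proof}

If $M$ is Seifert fibered with $\chi(O)<0$, then by part (1) only the slopes of $h$ and $\sigma_0$ can be realized. If $M=K$, only the two $\iota$-invariant slopes can be. This proves the first assertion of Theorem \ref{Tlower}. From now on $M$ is not Seifert fibered.

\section{Proof of Theorems \ref{Tupper} and \ref{Tdist}}

For an essential surface $F$ of slope $s$, let $m(F)$ be the sum of the multiplicities with which the components of $\partial F$ cover $s$. Thus $m(F)\ge|\partial F|$.

\begin{prop}\label{Pmain}
Let $F,F'$ be essential surfaces of slopes $s,s'$.
\begin{enumerate}
\item If $M_0$ is hyperbolic, then $m(F)m(F')\Delta(s,s')\le6\sqrt3\,\chi(F)\chi(F')$.
\item Suppose $M_0$ is Seifert fibered with fiber $h$, and $s,s'$ are nonvertical. Then $m(F)\Delta(s,h)\le2|\chi(F)|$ and
$$m(F)m(F')\Delta(s,s')\le8\,\chi(F)\chi(F').$$
\end{enumerate}
\end{prop}

The first inequality in (2) is Zhang's observation \cite{Zh}. The reference slopes in Cases 1 and 2 below are those of \cite{LQW}, where $F$ is intersected with an embedded surface whose size depends on $M$. We use instead the linear relation of Proposition \ref{Phor}(1), as Neumann \cite{Ne} does for closed graph manifolds. This also permits an irrational reference slope next to a hyperbolic piece.

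\begin{proof}
Cut $F$ and $F'$ into blocks. Every block has $\chi\le0$.

(1) Use the maximal cusp of $M_0$ at $\partial M$, and let $A$ be its area. By Proposition \ref{Phyp}, $m(F)\ell(s)\le6|\chi(F)|$, and likewise for $F'$. The claim follows from $\Delta(s,s')\le\ell(s)\ell(s')/A$ and $A\ge2\sqrt3$.

(2) Let $T_0=\partial M,T_1,\dots,T_b$ be the boundary tori of $M_0$, and let $O$ be its base. Since $M\ne M_0$, we have $b\ge1$. The horizontal blocks of $F$ in $M_0$ have total degree $d=m(F)\Delta(s,h)$. Put
$$\chi_0=|\chi(F\cap M_0)|=d\,|\chi(O)|,\qquad\chi_1=|\chi(F)|-\chi_0 .$$
By \eqref{Eorb}, $d\le2\chi_0$. This gives the first inequality.

We now choose frames $\sigma_1,\dots,\sigma_b$, depending only on $M$, and take $\sigma_0$ from Proposition \ref{Phor}. Let $Y_i$ be the sum of $y(c)$ over the nonvertical curves $c$ of $F$ on $T_i$. These are exactly the boundary curves of the horizontal blocks in $M_0$, so
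\begin{equation}\label{Esum}
Y_0=-\sum_{i=1}^bY_i,\qquad m(F)\,s=\pm(d\sigma_0+Y_0h).
\end{equation}
For $i\ge1$, let $N$ be the piece on the other side of $T_i$.

\medskip
\noindent\emph{Case 1.} $N$ is a Seifert piece other than $K$, possibly $M_0$ itself. Let $h'$ be its fiber and $O_N$ its base, and take $\sigma_i=h'/(h'\cdot h)$. The sum of $|c\cdot h'|$ over all curves of $F$ on $T_i$ is the total degree $d_N$ of the horizontal blocks in $N$. Hence
\begin{equation}\label{Ecase1}
|Y_i|\le\frac{d_N}{\Delta(h,h')},\qquad d_N=\frac{|\chi(F\cap N)|}{|\chi(O_N)|}.
\end{equation}
If $N=M_0$, this gives $|Y_i|\le d$. If $N\ne M_0$, then by \eqref{Eorb} the sum of $|Y_i|$ over all the $T_i$ facing $N$ is at most $6|\chi(F\cap N)|$.

\medskip
\noindent\emph{Case 2.} $N=K$. Since $h$ is not a fiber of $K$, we have $\iota h\cdot h\ne0$. Take $\sigma_i=\iota h/(\iota h\cdot h)$. Up to sign, the family of all curves of $F$ on $T_i$ is invariant under $\iota$. Summing over this family,
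$$|Y_i|\le\sum_c|c\cdot\iota h|=\sum_c|\iota c\cdot h|=\sum_c|c\cdot h|=d .$$

\medskip
\noindent\emph{Case 3.} $N$ is hyperbolic. Take $\sigma_i$ perpendicular to $h$ in the Euclidean structure of the cusp. Then $|y(c)|\le\ell(c)/\ell(h)$. By parts (1) and (2) of Proposition \ref{Phyp}, the sum of $|Y_i|$ over all the $T_i$ facing $N$ is at most $6|\chi(F\cap N)|$.

\medskip
Put $u=d/|\chi(F)|$ and $v=|Y_0|/|\chi(F)|$. Consider the following polygons in the first quadrant:
\begin{gather*}
\Pi_1=\{3u+v\le6,\ u\le4/3\},\qquad\Pi_2=\{3u+v\le6,\ v\le4\},\\
\Pi_3=\{v\le u\le2\}.
\end{gather*}
We claim that $(u,v)$ lies in one of them, and that the choice of polygon depends only on $M$.

Suppose $b\ge2$. Then $|\chi(O)|\ge b-1$, so $d\le\chi_0$ and $bd\le2\chi_0$. By \eqref{Esum} and the three cases, $|Y_0|\le6\chi_1+bd$. Hence $3d+|Y_0|\le6\chi_1+5\chi_0$, and $(u,v)\in\Pi_1$.

Suppose $b=1$, so that the piece $N$ across $T_1$ is not $M_0$. If $N=K$, then $(u,v)\in\Pi_3$. Otherwise $|Y_0|\le6\chi_1$, which with $d\le2\chi_0$ gives $3u+v\le6$. Three possibilities remain.

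If $N$ is Seifert fibered and is not the trefoil exterior, then \eqref{Ecase1} gives $|Y_0|\le4\chi_1$. So $(u,v)\in\Pi_2$.

If $N$ is the trefoil exterior, then $M=M_0\cup N$ and $d_N=6\chi_1$. The longitude $\lambda$ of $N$ has $\Delta(\lambda,h')=6$. Orient the horizontal blocks of $N$ as covers of $O_N$. Their total boundary is null-homologous in $N$, so it equals $\pm\chi_1\lambda$. If $\lambda=\pm h$, then \eqref{Ecase1} gives $|Y_0|\le\chi_1$. If not, then
$$\chi_1\le|\chi_1\lambda\cdot h|\le d\le2\chi_0,$$
so $\chi_1\le\frac23|\chi(F)|$ and $v\le4$. Either way $(u,v)\in\Pi_2$.

If $N$ is hyperbolic, use the maximal cusp at $T_1$, of area $A\ge2\sqrt3$. We have $|Y_0|\le6\chi_1/\ell(h)$. Since $|c\cdot h|\le\ell(c)\ell(h)/A$, we also have $d\le6\chi_1\ell(h)/A$. If $\ell(h)\ge3/2$, then $v\le4$ and $(u,v)\in\Pi_2$. Otherwise $d\le3\chi_1$, so $d/2+d/3\le|\chi(F)|$ and $(u,v)\in\Pi_1$. This proves the claim.

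Let $(u',v')$ be the corresponding point for $F'$. By \eqref{Esum},
$$m(F)m(F')\Delta(s,s')\le(uv'+u'v)\,\chi(F)\chi(F').$$
The bilinear form $uv'+u'v$ is at most $8$ on each $\Pi_j\times\Pi_j$, as one checks at the vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdist}]
Suppose $F$ has genus at most $g\ge1$ and $n$ boundary components. If its slope is not the longitude, then $n\ge2$, and so
\begin{equation}\label{Egenus}
\frac{|\chi(F)|}{m(F)}\le\frac{2g-2+n}{n}\le g .
\end{equation}
Now apply Proposition \ref{Pmain}. If $M_0$ is Seifert fibered and exactly one of the slopes, say $s'$, is vertical, its first inequality in (2) gives $\Delta(s,s')\le2g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tupper}]
A set of slopes with pairwise intersection numbers at most $k$ has at most $k+6$ elements \cite[Theorem 1]{BFKKS}. Take $k=\lfloor6\sqrt3\,g^2\rfloor$, and add one for the longitude.

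For $g=1$, inequality \eqref{Egenus} also holds when $n=1$. So all the slopes counted by $N_1(M)$ have pairwise intersection numbers at most $10$. As in \cite{Ag}, they then have distinct images in the projective line over $\mathbb Z/11$, which has $12$ points.
\end{proof}

\section{Construct surfaces in a hyperbolic piece}

\begin{prop}\label{Ptube}
Let $T$ be a boundary torus of a hyperbolic piece $N$. There is a constant $C$ such that every slope $s$ on $T$ is realized by an essential immersed surface in $N$ of genus at most $C\ell(s)$. The surface has $\chi<0$ and at most two boundary components, each mapped homeomorphically to a curve of slope $s$ on $T$.
\end{prop}

We close up unwanted boundary curves with long tubes. This method is due to Freedman and Freedman \cite{FF}. It was developed in \cite{CLR,CL,Li}, and related constructions realize individual slopes in \cite{BC,PW}. The point here is that one finite cover serves for all slopes, so that the Thurston norm controls the genus.

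We use two known results about a finitely generated subgroup of $\pi_1(N)$. By the tameness and covering theorems, it is either a virtual fiber subgroup or geometrically finite; see \cite{AFW}. If it is geometrically finite, then it is a retract of a finite index subgroup, by \cite[Theorem 17.14]{W} and \cite[Theorem 1.3]{CDW}.

\begin{proof}
\emph{Step 1. A finite cover.} Let $P=\pi_1(T)$ act on $\mathbb C$ by translations. Choose a parabolic fixed point $z\in\mathbb C$ and a closed disk $D$ about $z$ whose $P$-translates are disjoint. The stabilizer of $z$ has a finite index subgroup $Q$ whose nontrivial elements map the exterior of $D$ into $D$. By the ping-pong lemma, $\langle P,Q\rangle=P*Q$. This group contains $\mathbb Z^2$, so it is not a virtual fiber subgroup. Hence some finite cover $N_1$ of $N$ has a retraction $\pi_1(N_1)\to P*Q$. Killing $Q$ gives a retraction $\rho:\pi_1(N_1)\to P=H_1(T)$.

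The torus $T$ lifts homeomorphically to a boundary torus of $N_1$, which we still call $T$. Let $T'$ be the boundary torus of $N_1$ corresponding to $z$. Then $\rho$ vanishes on $\pi_1(T')$, because $Q$ has finite index in this group.

For a primitive $s\in H_1(T)$, define $\phi_s\in H^1(N_1;\mathbb Z)$ by $\phi_s(\gamma)=s\cdot\rho(\gamma)$. This is linear in $s$, so the Thurston norm \cite{Th} of $\phi_s$ is at most $C\ell(s)$ for a constant $C$.

Represent $\phi_s$ by a norm-minimizing embedded surface, possibly disconnected, with as few boundary curves as possible. On each boundary torus the curves are then essential and coherently oriented, since trivial curves and adjacent opposite curves can be capped off. So there is no curve on $T'$, and there is exactly one on $T$, of slope $s$.

Let $S$ be the component meeting $T$. It is nonseparating, and it is not a disk or an annulus since $N_1$ is hyperbolic. It is incompressible by minimality of the norm, hence essential by Lemma \ref{Linj}, and
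$$0<-\chi(S)\le C\ell(s).$$
A virtual fiber has boundary on every boundary torus, whereas $S$ misses $T'$. Thus $\pi_1(S)$ is geometrically finite.

If $\partial S\subset T$, the projection of $S$ to $N$ is the required surface. So assume that $S$ has other boundary curves.

\medskip
\noindent\emph{Step 2. Distant lifts.} Identify the universal cover of $N_1$ with the complement in $\mathbb H^3$ of disjoint open horoballs, and make $\partial S$ geodesic in $\partial N_1$. Take a boundary horosphere that meets the preimage of $S$, and place it at height 1 with center $\infty$. The preimage of $\partial S$ in it is a family of parallel lines, any two of which are at least some $\epsilon>0$ apart.

Each such line $L$ lies in a lift of $S$. Let $\Lambda_L$ be the limit set of the stabilizer of this lift. The stabilizer is geometrically finite, so $\infty$ is a bounded parabolic point for it. That is, $\Lambda_L\setminus\{\infty\}$ is compact modulo a cyclic group of translations along $L$. Hence $\Lambda_L\setminus\{\infty\}$ lies within some Euclidean distance $R$ of the vertical projection of $L$.

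There are finitely many orbits of lines, so $\epsilon$ and $R$ can be chosen for all horospheres at once. Fix $n$ with $n\epsilon>2R$. Then
\begin{equation}\label{Estrip}
\Lambda_L\cap\Lambda_{L'}=\{\infty\}\quad\text{whenever $L'$ is the $n$th line on either side of $L$.}
\end{equation}

\medskip
\noindent\emph{Step 3. Tubing.} Let $S_j$, $j\in\mathbb Z$, be the consecutive lifts of $S$ to the infinite cyclic cover of $N_1$ dual to $S$. Let $W$ be the compact manifold between $S_0$ and $S_{2n}$. It is $\pi_1$-injective in the cover. Since $\partial S$ is coherently oriented on each torus, $\partial W$ consists of $S_0$, $S_{2n}$, some tori, and annuli that run from $S_0$ to $S_{2n}$ and cross each intermediate level once.

We claim that $\partial W$ is incompressible in $W$. Suppose $D'$ is a compressing disk, with $\partial D'$ meeting $\partial S_0\cup\partial S_{2n}$ minimally. Each of the parts of $\partial W$ just listed is incompressible. So $\partial D'$ alternates between spanning arcs of the annuli and essential arcs in $S_0\cup S_{2n}$. Arrange that each spanning arc crosses $\partial S_n$ once and that $D'$ is transverse to $S_n$.

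Among the arcs of $D'\cap S_n$ choose an outermost one, $\beta$; circles of intersection play no role. It cuts off a disk bounded by $\beta$, by two halves of spanning arcs, and by one essential arc $\alpha$ in $S_0$ or $S_{2n}$. Lift this disk to $\mathbb H^3$. The two half arcs lie on horospheres, whose centers are different because $\alpha$ is essential. Call the centers $\infty$ and $p$.

On the first horosphere, the half arc joins a line $L$ to the $n$th line $L'$ on one side of it. The lifts of $S$ containing $L$ and $L'$ contain the lifted arcs $\alpha$ and $\beta$. So both have a boundary line on the horosphere centered at $p$. Hence $p\in\Lambda_L\cap\Lambda_{L'}$, contradicting \eqref{Estrip}. This proves the claim.

Exactly one of the annuli in $\partial W$ lies over $T$. Let $F$ be the union of $S_0$, $S_{2n}$ and all the other annuli. This surface is connected and orientable. It has two boundary curves and $\chi(F)=2\chi(S)$, so its genus is $-\chi(S)\le C\ell(s)$. By the claim and the loop theorem, $F$ is $\pi_1$-injective in $W$. Push its interior into the interior of $W$ and project to $N$. The resulting proper immersion is essential by Lemma \ref{Linj}.
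\end{proof}

\section{Proof of Theorem \ref{Tlower}}

Fix a norm $|\cdot|$ on $H_1(\partial M;\mathbb R)$. An open cone in this plane contains at least $c\,t^2$ primitive integral classes of norm at most $t$, for some $c>0$ and all large $t$. So it suffices to find an open cone in which every primitive class $s$ is realized with genus at most $C|s|$.

If $M_0$ is hyperbolic, Proposition \ref{Ptube} does this for all slopes. Its surfaces are $\pi_1$-injective in $M$, and hence essential. Below we assume that $M_0$ is Seifert fibered, with boundary tori $T_0=\partial M,T_1,\dots,T_b$, $b\ge1$. In this section blocks are immersed, annular blocks are vertical, and boundary curves cover straight curves in the tori.

A \emph{cap} on a boundary torus $T$ of a piece $N$ is a block in $N$ whose boundary lies on $T$ and has a single slope. If $N$ is hyperbolic, every slope is the slope of a cap, by Proposition \ref{Ptube}. If $N$ is Seifert fibered, the fiber of any Seifert fibration is the slope of a cap. To see this, take an immersed arc in the base representing an element of $\pi_1(N)\setminus\pi_1(T)$, and take the vertical annulus over it. Thus, if one side of a JSJ torus is Seifert fibered, the other side has a cap that is nonvertical for the first side.

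For each $i\ge1$ choose such a cap on the far side of $T_i$, using a vertical annulus if that side is Seifert fibered. Let $\sigma_i$ be the frame along its slope, and take the rational frame $\sigma_0$ from Proposition \ref{Phor}.

We count a curve that covers a slope $k$ times as $k$ \emph{units} of that slope. A \emph{completion} is a pair $(\mathcal B,\Gamma)$ of the following kind.
\begin{itemize}
\item $\mathcal B$ is a finite formal sum, with positive rational coefficients, of blocks disjoint from $\partial M$.
\item $\Gamma=(\Gamma_1,\dots,\Gamma_b)$, where $\Gamma_i$ is a finite formal sum, with positive rational coefficients, of nonvertical slopes on the $M_0$ side of $T_i$. Extending $x$ and $y$ linearly, we require $x(\Gamma_i)=1$ for every $i$.
\item Together, $\partial\mathcal B$ and $\Gamma$ put the same number of units of each slope on the two sides of each JSJ torus.
\end{itemize}
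Write $y(\Gamma)=\sum_iy(\Gamma_i)$.

\begin{lem}\label{Ltwo}
There are completions $(\mathcal B^1,\Gamma^1)$ and $(\mathcal B^2,\Gamma^2)$ with $y(\Gamma^1)\ne y(\Gamma^2)$.
\end{lem}
\begin{proof}
The chosen caps and their boundaries, with suitable coefficients, form a completion with $y(\Gamma^1)=0$. We alter it at $T_1$. Let $N$ be the piece on the other side of $T_1$.

\medskip
\noindent\emph{Case 1.} $N$ is hyperbolic or $N=K$. Then $N$ has a cap on $T_1$ of a second nonvertical slope; for $K$, use the other Seifert fibration. Substituting this cap gives $y(\Gamma^2)\ne0$.

\medskip
In the remaining cases $N$ has a fiber $h'$ along $\sigma_1$. Orient it so that $h'=\delta\sigma_1$, where $\delta=h'\cdot h>0$.

\medskip
\noindent\emph{Case 2.} $N=M_0$, say with $T_1$ glued to $T_2$. Discard the caps matched with $\Gamma_1$ and $\Gamma_2$, and replace both $\Gamma_1$ and $\Gamma_2$ by the curve $h+h'$ with coefficient $1/\delta$. On $T_1$ this curve has coordinates $(\delta,1)$. On $T_2$ the roles of $h$ and $h'$ are exchanged and the intersection form changes sign, so its coordinates are again $(\delta,1)$. We obtain a completion with $y(\Gamma^2)=2/\delta$.

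\medskip
\noindent\emph{Case 3.} $N$ is a Seifert piece other than $K$ and $M_0$. Across each boundary torus of $N$ other than $T_1$, choose a cap that is nonvertical for $N$. Use the slopes of these caps as frames for $N$. Proposition \ref{Phor}, applied to $N$, gives a rational frame on $T_1$. Let $t$ be a primitive class along it, and define a family on $T_1$ by
$$\Theta=\{t\}\ \text{ if }t\ne\pm h,\qquad\Theta=\{h+h',\ h+h',\ h-2h'\}\ \text{ if }t=\pm h .$$
In the coordinates of $N$, the sum of $y$ over $\Theta$ is zero. So some copies of $\Theta$ and of the slopes of the caps form a balanced family for $N$. Proposition \ref{Phor}(2) gives a horizontal block in $N$ whose boundary is proportional to this family. Add the caps, with coefficients that match its boundary away from $T_1$. They miss $\partial M$, even if some of them lie in $M_0$.

Substitute a multiple of this sum of blocks for the original cap on $T_1$, and the matching multiple of $\Theta$ for $\Gamma_1$, scaled so that $x(\Gamma_1)=1$. The members of $\Theta$ are nonvertical for $M_0$, so this is a completion.

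It remains to compute $y$ in the coordinates of $M_0$. If $t\ne\pm h$, then $y(t)\ne0$ because $t$ is not parallel to $h'$. If $t=\pm h$, the members of $\Theta$ have coordinates $(\delta,1)$, $(\delta,1)$ and $(2\delta,-1)$. Either way $y(\Gamma^2)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlower} when $M_0$ is Seifert fibered]
Take the completions of Lemma \ref{Ltwo}, and the integers $q_0,r$ of Proposition \ref{Phor} for $M_0$. Let $q$ be a multiple of $q_0$ that is also a proper multiple of the multiplicity of every boundary curve of a block in $\mathcal B^1$ or $\mathcal B^2$.

Each of these blocks has a finite cover in which every boundary curve has multiplicity exactly $q$. To find it, fill each boundary curve of multiplicity $k$ with a disk having a cone point of order $q/k\ge2$. The resulting orbifold is good, since no block is a disk and the two curves of a vertical annulus have equal multiplicity. A finite manifold cover of this orbifold restricts to the desired cover.

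Replace each block by this cover, and divide its coefficient by the degree. The numbers of units do not change. Then choose an integer $a\ge1$ such that $a\Gamma^j$ and $a\mathcal B^j$ have integer coefficients and the classes
$$w_j=a\big(\sigma_0-y(\Gamma^j)h\big)\in H_1(\partial M;\mathbb Q),\qquad j=1,2,$$
are integral. These two classes are linearly independent. All choices so far depend only on $M$.

Let $s$ be a primitive class in the open cone spanned by $w_1$ and $w_2$. Then
$$|w_1\cdot w_2|\,s=k_1w_1+k_2w_2$$
for positive integers $k_1,k_2$ with $k_1+k_2\le C_1|s|$. Take this one class on $T_0$, and the family $k_1a\Gamma^1+k_2a\Gamma^2$ on $T_1,\dots,T_b$. Together they are balanced of degree $a(k_1+k_2)$.

Proposition \ref{Phor}(2) gives a horizontal block $S$ in $M_0$ with
$$\chi(S)=rqa(k_1+k_2)\chi(O)<0.$$
Its curves on $\partial M$ have slope $s$, and all its other boundary curves have multiplicity $q$.

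Now take $S$ together with the blocks of $rqa(k_1\mathcal B^1+k_2\mathcal B^2)$. They put the same number of units of each slope on the two sides of each JSJ torus, and all their curves there have multiplicity $q$. So these curves can be paired across the tori and glued, after sliding them in collars. Let $F$ be the component containing $S$, replaced by its orientation double cover if it is not orientable.

The surface $F$ is properly immersed with slope $s$, and $\chi(F)<0$. It is essential by Lemmas \ref{Lblock} and \ref{Linj}. Finally $|\chi(F)|\le C_2(k_1+k_2)$, where $C_2$ depends only on $M$. Hence the genus of $F$ is at most $C|s|$ for a constant $C$ independent of $s$.
\end{proof}

\begin{rem}
The constant $8$ in Proposition \ref{Pmain}(2) is sharp. Let the base of $M_0$ be an annulus with one cone point of order 2, and glue on a trefoil exterior so that $h$ is its meridian. A vertical annulus and a Seifert surface of the trefoil exterior are caps, and each gives a completion. Gluing as above produces essential surfaces with $(u,v)=(2,0)$ and $(u',v')=(2/3,4)$, for which equality holds.
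\end{rem}

\end{document}
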